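# Brownian Net with Arbitrary Killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman, Ravishankar and Schertzer proved that coalescing random walks with weak branching and weak homogeneous killing converge to the Brownian net with killing. We remove every assumption on the killing probabilities, which may depend on the site and the scale in any way and may equal one. Modulo degenerate paths, the rescaled system converges if and only if the Laplace transform of the lifetime of a single walk converges. The possible limits correspond one to one to the functions $0\le v\le1$ with $v-\partial_tv-\frac12\partial_x^2v\ge0$. We deduce a necessary and sufficient condition for convergence to the homogeneous limit, and a quenched invariance principle. The key estimate shows, uniformly in the environment, that all deaths are seen by finitely many left-most paths.

## 1 Introduction

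**The model.** Let $\mathbb Z^2_{even}=\{(x,t)\in\mathbb Z^2: x+t\text{ even}\}$, where $x$ is space and $t$ is time. For each $n$ we place two independent structures on this lattice.

- *Arrows.* Independently, each site $(x,t)$ is joined to both $(x\pm1,t+1)$ with probability $b_n$, and otherwise to one of them, chosen by a fair coin.
- *Killing points.* Independently, each site $z$ is a killing point with probability $\kappa_n(z)$.

The function $\kappa_n:\mathbb Z^2_{even}\to[0,1]$ is arbitrary. For instance, it may be the indicator of any set. A path starts at any site, follows arrows and is interpolated linearly. It is killed at the first killing point it visits, its starting site included. As in [NRS15], we call the killed paths a system of branching-coalescing-killing random walks (BCK). The model of that paper is the case of a constant $\kappa_n$.

**Motivations.** Without killing, the diffusive limit is the Brownian web [FINR04] or the Brownian net [SS08]. Sun, Swart and Yu [SSY24] extended the latter result to non-simple walks. With constant killing of order $\varepsilon^2$, the limit is the Brownian net with killing $\mathcal N^{b,k}$ [NRS15, Theorem 1.1]. It describes perturbations of the voter model, where killing points stand for spontaneous changes of color [NRS17]. It is natural to allow such changes to occur along a wall, on a fractal, or on one fixed sample of impurities. Coalescing particles killed at the origin are treated in [GPTZ18], but we know of no general result for the full set of paths.

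For a single diffusion among time-independent obstacles, the possible limits are known from the work of Baxter, Chacon and Jain [BCJ86] and of Baxter, Dal Maso and Mosco [BDM87]. The idea of indexing them by a convex set of subsolutions comes from Dal Maso and Garroni [DG94]. The difficulty here is that the net has uncountably many paths, and an exceptional one might slip between obstacles that stop a typical walk. The proof in [NRS15] rests on the local finiteness of the killing points met by paths of a given age. This already fails for a wall.

**Scaling of the parameters.** Let $\varepsilon=\varepsilon_n\to0$ (this is $e^{-\beta}$ in [NRS15]). Our only standing assumption is
$$b_n/\varepsilon\to b\in[0,\infty).$$
We rescale by $(x,t)\mapsto(\varepsilon x,\varepsilon^2t)$. Let $\mathcal U_n$ and $\mathcal U^0_n$ be the closures of the rescaled sets of killed and unkilled paths.

Let $\zeta\in\{0,1,\dots,\infty\}$ be the number of steps that an independent simple random walk from $z$ makes before it stands on a killing point. Averaging over the walk and the killing points, define the *killing potential*
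$$v_n(z)=\mathbb E_z\big[e^{-\varepsilon^2\zeta}\big].$$
We regard $v_n$ as a step function of the rescaled point in $\mathbb R^2$. Convergence of potentials means weak-$*$ convergence in $L^\infty(\mathbb R^2)$. For the $v_n$, this turns out to be equivalent to convergence in $L^1_{loc}$.

**Main results.** We work in the space $(\mathcal H,d_{\mathcal H})$ of compact sets of paths used in [NRS15]. Let $\Pi_0$ be the set of *degenerate* paths, which have zero duration or are identically $\pm\infty$. Every killing point carries a path of zero duration, even if $v_n$ does not detect it, so we add $\Pi_0$ to the discrete system. Put
$$\mathcal V=\Big\{v\in L^\infty(\mathbb R^2):\ 0\le v\le1,\ \ v-\partial_tv-\tfrac12\partial_x^2v\ge0\text{ as a distribution}\Big\}.$$
In Section 2 we attach to each $v\in\mathcal V$ a random element $\mathcal N^{b,v}$ of $\mathcal H$.

**Theorem 1.1.** *Let the functions $\kappa_n$ be arbitrary.*

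1. *If $v_n\to v$, then $v\in\mathcal V$ and $\mathcal U_n\cup\Pi_0\to\mathcal N^{b,v}$ in law.*
2. *If $\mathcal U_n\cup\Pi_0$ converges in law, then $v_n$ converges.*
3. *The map $v\mapsto\mathrm{Law}(\mathcal N^{b,v})$ is a homeomorphism from $\mathcal V$ onto the set of all possible limit laws.*

For the homogeneous limit there is no need to add $\Pi_0$.

**Theorem 1.2.** *Let $k>0$. Then $\mathcal U_n\to\mathcal N^{b,k}$ in law if and only if $v_n\to k/(1+k)$.*

The theorem of [NRS15] is the "if" part for constant $\kappa_n\sim k\varepsilon^2$. The next result shows that it also holds after conditioning on the killing points.

**Theorem 1.3.** *Let the killing points form any random set $\mathcal K_n$ independent of the arrows. Let $V_n$ be the potential of $\kappa_n=1_{\mathcal K_n}$, and let $v\in\mathcal V$.*

1. *The conditional law of $\mathcal U_n\cup\Pi_0$ given $\mathcal K_n$ converges in probability to the law of $\mathcal N^{b,v}$ if and only if $V_n\to v$ in probability.*
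2. *This is the case if sites belong to $\mathcal K_n$ independently, with arbitrary probabilities whose potentials satisfy $v_n\to v$. The convergence is then almost sure if $\sum_n\varepsilon_n<\infty$.*

**Remark 1.4.** Standard limit theorems for one walk give the following examples.

- If $\kappa_n=a\varepsilon$ on the column $x=0$ and $\kappa_n=0$ elsewhere, then $v=\frac{a}{a+\sqrt2}e^{-\sqrt2|x|}$. The net is killed according to local time.
- If $\kappa_n=1$ on that column, then $v=e^{-\sqrt2|x|}$. This is an absorbing wall.
- If $\kappa_n=c$ on the row $t=0$ and $\kappa_n=0$ elsewhere, then $v=ce^t1_{t<0}$.
- Killing on every $\lceil1/(k\varepsilon^2)\rceil$-th column gives the same density as in [NRS15], but the limit is that of a single wall. So the density of killing points does not determine the limit.

Throughout, the arrows are nearest-neighbor and the branching is homogeneous.

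**Outline.** Section 2 constructs $\mathcal N^{b,v}$. Section 3 proves estimates on the discrete net that hold uniformly in $\kappa_n$. Section 4 proves the three theorems in five steps.

## 2 Construction of the Brownian Net with a Killing Potential

### 2.1 The Space $(\mathcal H,d_{\mathcal H})$

A path consists of times $-\infty\le\sigma_\pi\le e_\pi\le\infty$ and a continuous function $\pi:\mathbb R\to[-\infty,\infty]$ that is constant before $\sigma_\pi$ and after $e_\pi$. The space $\Pi$ of paths has the metric
$$d(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee|\tanh e_\pi-\tanh e_{\pi'}|\vee\sup_t\frac{|\tanh\pi(t)-\tanh\pi'(t)|}{1+|t|}.$$
The space $\mathcal H$ consists of the nonempty compact subsets of $\Pi$, with the Hausdorff metric $d_{\mathcal H}$.

### 2.2 The Standard Brownian Net

Let $\mathcal N$ be the Brownian net with branching parameter $b$. Fix a deterministic dense sequence $z_i=(x_i,\sigma_i)$ in $\mathbb R^2$. We use the following known facts.

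**(N1)** $\mathcal U_n^0\to\mathcal N$ in law [SS08, Theorem 1.1]. The metric there identifies all paths starting at time $+\infty$. This is immaterial, since late paths start from an asymptotically dense set of positions.

**(N2)** Almost surely $\mathcal N$ has a left-most path $l_i$ from each $z_i$. These are coalescing Brownian motions with drift $-b$. Their closure is the left Brownian web, which a.s. has a single path from a given point. Each path of $\mathcal N$ is real-valued or identically $\pm\infty$. See [SS08, Theorems 1.3 and 1.5, Proposition 1.8].

**(N3)** Let $s$ be deterministic. Almost surely, if $\pi\in\mathcal N$ is real-valued and $\sigma_\pi<s$, then $\pi(s)=l_i(s)$ for some $i$ with $\sigma_i<s$. Moreover, all paths of $\mathcal N$ started at $(\pi(s),s)$ stay weakly to the right of $l_i$. See [SSS09, Theorems 1.7 and 1.12] and [FINR04].

The discrete left-most path $l_i^n$ from $z_i$ converges to $l_i$ jointly with (N1). Indeed, any limit point lies weakly to the right of $l_i$ and has the same law.

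### 2.3 One Path, One Potential

Let $v\in\mathcal V$. Call $s$ a *Lebesgue time* if it is a Lebesgue point of the map $t\mapsto v(\cdot,t)\in L^1(e^{-|x|}dx)$. Almost every $s$ is one.

Let $B$ be a Brownian motion from $z=(x,\sigma)$, with augmented filtration $(\mathcal F_t)$, and let $s>\sigma$ be a Lebesgue time. A *survival process* is an adapted, right-continuous, non-increasing process $(M_{s,t})_{t\ge s}$ in $[0,1]$ such that $Z_t=\mathbb E[\int_t^\infty e^{-r}M_{s,r}\,dr\mid\mathcal F_t]$ satisfies
$$Z_s=e^{-s}\big(1-v(B_s,s)\big),\qquad Z_t=e^{-t}M_{s,t}\big(1-v(B_t,t)\big)\ \text{ for a.e. }t>s.\tag{1}$$
For example, $v\equiv k/(1+k)$ gives $M_{s,t}=e^{-k(t-s)}$. The next proof is the usual uniqueness argument for multiplicative decompositions [IW65].

**Lemma 2.1.** *There is at most one survival process.*

*Proof.* Let $M,M'$ be two, and take continuous versions of $Z,Z'$. Then $dZ=dX-e^{-t}M\,dt$ for a continuous martingale $X$, and similarly for $Z'$. By (1) and right-continuity, $M'Z=MZ'$ for all $t\ge s$. Integrate both products by parts. A continuous martingale of finite variation is constant, so $Z\,dM'=Z'\,dM$.

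Let $\rho$ be the first zero of $Z\wedge Z'$. On $[s,\rho)$ we have $M\ge e^tZ>0$, so $R=M'/M=Z'/Z$ is continuous and locally of finite variation. Comparing $dM'=R\,dM$ with $dM'=d(RM)$ gives $dR=0$. Since $Z_s=Z'_s$, we get $Z=Z'$ up to time $\rho$. Both are nonnegative supermartingales, so both vanish afterwards. Hence $Z=Z'$, and $M=M'$. ∎

Existence is proved in Section 4.1. The law of $l_i$ is equivalent to Wiener measure on bounded time intervals, so $M_{s,t}(l_i)$ is well defined, using $z=z_i$.

### 2.4 Marking the Net

Fix a countable dense set $S$ of Lebesgue times. A *clock* on $l_i$ is a family of times $\tau_i(s)\in[s,\infty]$, indexed by $s\in S\cap(\sigma_i,\infty)$, such that $\tau_i(s')=\tau_i(s)$ whenever $s\le s'<\tau_i(s)$. One should think of $\tau_i(s)$ as the first killing time on $l_i$ from time $s$ on.

Given $\mathcal N$, take independent clocks such that, for disjoint intervals $[s_a,t_a]$,
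$$\mathbb P\big(\tau_i(s_a)>t_a,\ a\le m\mid\mathcal N\big)=\prod_{a\le m}M_{s_a,t_a}(l_i).\tag{2}$$
The clock property allows overlapping intervals to be merged, so (2) determines the law of the clock. Existence is proved in Section 4.2.

Let $T_i$ be the first time $l_i$ meets one of $l_1,\dots,l_{i-1}$. The *killing set* is
$$K=\big\{\big(l_i(\tau_i(s)),\tau_i(s)\big):\ \tau_i(s)<T_i\big\}.$$
Call $t$ a *$K$-time* of $\pi$ if $(\pi(t),t)\in K$. Let $e^K_\pi$ be the infimum of the $K$-times of $\pi$ in $(\sigma_\pi,\infty)$.

**Definition 2.2.** $\mathcal N^{b,v}$ is the union of $\Pi_0$ and the set of real-valued paths $\pi\in\mathcal N$, each stopped at $e^K_\pi$.

Section 4.4 shows that this set is compact and that its law does not depend on $(z_i)$ or $S$.

## 3 Deaths in the Discrete Net

Sites and paths are rescaled unless stated otherwise, and real times are rounded up to lattice times. The index $n$ is large, and constants $C,c$ depend neither on $n$ nor on $\kappa_n$.

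Let $\xi^{x,u}(t)$ be the set of sites reached at time $t$ by unkilled paths from $(x,u)$, and let $\xi^u(t)=\bigcup_x\xi^{x,u}(t)$.

We use the wedge description of [SS08], in lattice units. Take the sites at time $r+1$ lying strictly between two non-sites $\alpha<\beta$. Their parents are the sites at time $r$ strictly between $\alpha'$ and $\beta'$, where

- $\alpha'=\alpha-1$ if $(\alpha,r)$ has a right arrow, and $\alpha'=\alpha+1$ otherwise;
- $\beta'=\beta+1$ if $(\beta,r)$ has a left arrow, and $\beta'=\beta-1$ otherwise.

So the ancestors of an interval are bounded by two backward walks. Until they meet, these are independent and step outwards with probability $(1+b_n)/2$.

### 3.1 Isolation of a Left-Most Path

**Lemma 3.1.** *Let $l$ be the left-most path from a given site. Let $u<u'$ be times in its domain with $h=u'-u\le1$, and let $\omega$ be the oscillation of $l$ on $[u,u']$. Then, for $w>0$,*

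*(a)* $\ \mathbb P\big(\xi^{l(u),u}(u')\ne\{l(u')\}\mid l\big)\le C(\omega+\sqrt h)$,

*(b)* $\ \mathbb P\big(\exists y\in\xi^u(u'):0<|y-l(u')|\le w\mid l\big)\le C(\omega+\sqrt h+w/\sqrt h)$.

Since killing points are independent of arrows, $u$ and $u'$ may be chosen as functions of $l$ and the killing points.

*Proof.* Given $l$, the arrows off $l$ keep their law. Where $l$ steps right, there is only a right arrow. Where it steps left, there is also a right arrow with probability $2b_n/(1+b_n)$, independently.

Work in lattice units and start the backward walk $\alpha$ at $l(u')+1$. It moves freely except at *contacts*, where $\alpha(r+1)=l(r)$. At a contact it crosses $l$ with probability at most $2b_n$, and otherwise moves to $l(r)+1$. Until it crosses, it therefore agrees with the reflected walk
$$\alpha^*(r)=\max\{\alpha^*(r+1)+\eta_r,\ l(r)+1\},$$
where the $\eta_r$ are i.i.d. free steps.

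The total push of this reflection is at most $\omega/\varepsilon$ plus the largest leftward displacement of the free walk. Its mean is thus at most $(\omega+C\sqrt h)/\varepsilon$. Each contact produces a push of size $2$ with probability at least $1/2$, so the mean number of contacts obeys the same bound. Hence $\alpha$ crosses $l$ with probability at most $C(\omega+\sqrt h)$.

Paths from $(l(u),u)$ never lie to the left of $l$. One of them can end to the right of $l(u')$ only if $\alpha$ crosses $l$. This proves (a).

For (b), consider the sites within distance $w$ to the right of $l(u')$. If $\alpha$ does not cross $l$, the outer boundary $\beta$ is free, and the pushes only decrease $\beta-\alpha$. The free gap starts from $O(w/\varepsilon)$ and has drift $O(\varepsilon)$ per step. By the gambler's ruin estimate, it survives $h/\varepsilon^2$ steps with probability at most $Cw/\sqrt h$. The argument on the left of $l$ is the same, except that crossing is impossible. ∎

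### 3.2 Domination by a Bernoulli Field

Raising the branching rate to compare with a Bernoulli field is a device from [NRS15].

**Lemma 3.2.** *Given $\delta,L,\eta>0$ there is $\Lambda$ with the following property. For every $s$ there are random sets of sites $\bar\xi(r)$, $r\ge s$, such that:*

1. *each $\bar\xi(r)$ is a Bernoulli field of density at most $4\Lambda\varepsilon$, and $\bar\xi(s)$ is independent of the killing points and of the arrows from time $s$ on;*
2. *arrows from $\bar\xi(r)$ lead into $\bar\xi(r+\varepsilon^2)$;*
3. *$\xi^{s-\delta}(s)\cap[-L,L]\subset\bar\xi(s)$ with probability at least $1-\eta$.*

*Proof.* Add arrows independently to raise the branching probability to $p=\Lambda\varepsilon$. The Bernoulli field of density $\rho=4p/(1+p)^2$ is invariant for the enlarged system [SS08, Proposition 1.14]. Let $\bar\xi$ be this stationary process, started at time $s-\delta$. Then 1 and 2 hold.

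Let $\nu$ be the meeting time, in steps, of the two backward walks around a site of the enlarged system. The site is reached from time $s-\delta$ with probability $\mathbb P(\nu>N)$, where $N\sim\delta/\varepsilon^2$. Gambler's ruin gives $\mathbb P(\nu=\infty)=\rho$ and $\mathbb E[\nu\mid\nu<\infty]=1/p$. So the site is reached but lies outside $\bar\xi(s)$ with probability $\mathbb P(N<\nu<\infty)\le1/(pN)$. Summing over the sites in $[-L,L]$ gives at most $CL/(\Lambda\delta)$. ∎

### 3.3 Deaths Are Seen by Left-Most Paths

Fix $s<T$ and $\delta,L>0$. Follow each path from $\xi^{s-\delta}(s)$ to its first killing point at or after time $s$. Call this site a *death* if its time is before $T$ and the path stayed in $[-L,L]$ from time $s$ until then.

Let $\mathcal P$ be a finite partition of $[s,T)$ into intervals. A death with time in $[u,u')\in\mathcal P$ is *$\mathcal P$-regular* if it is the first killing point on the left-most path from $(x,u)$, for some $x\in\xi^{s-\delta}(u)\cap[-L,L]$.

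**Proposition 3.3.**
$$\lim_{\mathrm{mesh}(\mathcal P)\to0}\ \limsup_{n\to\infty}\ \sup_{\kappa_n}\ \mathbb P(\text{some death is not }\mathcal P\text{-regular})=0.$$

*Proof.* We may declare all sites outside $[-L,L]$ to be killing points. By Lemma 3.2 we may start from $A_s=\xi^{s-\delta}(s)\cap\bar\xi(s)\cap[-L,L]$. Constants may now depend on $\Lambda$, $L$ and $T-s$.

Let $A_r$ be the set of sites at time $r$ reached from $A_s$ without visiting a killing point before time $r$. Then $A_r\subset\bar\xi(r)\cap[-L-\varepsilon,L+\varepsilon]$, so $\mathbb E|A_r|\le C$.

For a time interval $I=[u,u'')$, let $D(I)$ be the set of killing points in the sets $A_r$, $r\in I$. Let $R(I)\subset D(I)$ consist of those that are the first killing point on $l_x$ for some $x\in A_u$, where $l_x$ is the left-most path from $(x,u)$.

Suppose $I$ has length $\theta^2\le1$ and contains at least two lattice times. Split it as evenly as possible into $I'=[u,u')$ and $I''=[u',u'')$. Clearly $R(I')\subset R(I)\subset R(I')\cup R(I'')$. We claim that
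$$\mathbb E|R(I'')\setminus R(I)|\le C\sqrt\theta\;\mathbb E|R(I)|+C\theta^3.\tag{3}$$

Let $g(x)$ be the probability that $l_x$ visits a killing point during $I$. Let $f(y)$ be the probability that the left-most path from $(y,u')$ visits one during $I''$. Note that $\mathbb Ef(l_x(u'))\le g(x)$.

A point of $R(I'')\setminus R(I)$ comes from a site $y\in A_{u'}$, which is reached alive from some $x\in A_u$. Either $y\ne l_x(u')$, or $l_x$ visits a killing point during $I'$. We condition on $A_u$, fix $x$, and treat the two cases.

*Case 1: $y\ne l_x(u')$.* Let $x_*$ be the left-most site at time $u$ whose left-most path is at $l_x(u')$ at time $u'$. Put $X=l_x(u')-x_*$ and $q=(1+b_n)/(1-b_n)$. Then for every $y$,
$$\mathbb P\big(y\in\xi^{x,u}(u')\big)=\mathbb E\big[q^{X/\varepsilon};\ l_x(u')=y\big].\tag{4}$$
Indeed, the ancestors of $y$ along left-most arrows also lie between two backward walks. The right one is $\beta$. The left one steps left with probability $(1-b_n)/2$ instead of $(1+b_n)/2$. The likelihood ratio of its trajectory is $q$ raised to its net number of left steps, and that number is $X/\varepsilon$.

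By (4), the mean number of points arising in this case is at most
$$\mathbb E\big[(q^{X/\varepsilon}-1)f(l_x(u'))\big].$$
If $x-x_*\ge r$ for a lattice distance $r$, then $l_{x-r}(u')=l_x(u')$. Hoeffding's inequality therefore gives $\mathbb P(X>r)\le Ce^{-cr^2/\theta^2}$ for $r>0$. Also $q^{X/\varepsilon}\le e^{CX^+}$. Splitting at $X=\sqrt\theta$ bounds the mean by $C\sqrt\theta\,g(x)+C\theta^3$.

*Case 2: $y=l_x(u')$, and $l_x$ first visits a killing point at a time $\tau\in I'$.* There is at most one such $y$. It is reached alive from $x$, so $\xi^{x,u}(\tau)\ne\{l_x(\tau)\}$. The oscillation of $l_x$ on $I$ exceeds $\sqrt\theta$ with probability at most $C\theta^3$. Lemma 3.1(a) then gives the same bound, $C\sqrt\theta\,g(x)+C\theta^3$.

It remains to sum over $x$. Discard the $x\in A_u$ whose left-most path oscillates by more than $\sqrt\theta$ on $I$. Discard also those with at least six other points of $A_u$ within distance $2\sqrt\theta$. By Bernoulli domination, the mean number discarded is at most $C\theta^3$. At most six of the remaining left-most paths die at any one site. Hence
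$$\mathbb E\sum_{x\in A_u}g(x)\le6\,\mathbb E|R(I)|+C\theta^3,$$
and (3) follows.

Now bisect $I$ repeatedly, down to single lattice times, where $R=D$. Let $a_j$ be the sum of $\mathbb E|R(\cdot)|$ over the intervals obtained after $j$ rounds. Those that still get split have length at most $\theta_j^2:=2^{1-j}\theta^2$. So (3) gives
$$a_{j+1}\le(1+C\sqrt{\theta_j})\,a_j+C2^j\theta_j^3.$$
Since $\sum_j\sqrt{\theta_j}\le C\sqrt\theta$ and $\sum_j2^j\theta_j^3\le C\theta^3$, we obtain
$$\mathbb E|D(I)\setminus R(I)|\le C\sqrt\theta\;\mathbb E|R(I)|+C\theta^3.\tag{5}$$

We have $|R(I)|\le|A_u|$. Applying (5) to intervals of length at most one gives $\mathbb E|D([s,T))|\le C$. Summing (5) over a partition of mesh $h$ then bounds the mean number of irregular deaths by $Ch^{1/4}$. Let $h\to0$, and then $\eta\to0$ in Lemma 3.2. ∎

## 4 Invariance Principle

We first identify the limit of one killed walk. We then show that, in the limit, the killing on a path depends on the net only through that path. Steps 3 and 4 pass from the $l_i$ to all paths, and Step 5 recovers $v$ from the limit.

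### 4.1 Step 1: Convergence of a Single Killed Walk

**Lemma 4.1.** *If $v_n\to v$, then $v\in\mathcal V$, and $v_n(\cdot,s)\to v(\cdot,s)$ in $L^1_{loc}(\mathbb R)$ at every Lebesgue time $s$. Conversely, every $v\in\mathcal V$ is the limit of $v_n$ for suitable $\kappa_n$.*

*Proof.* Let $W^n$ be the rescaled simple random walk. Ignoring the killing points during a time $h$ can only lengthen its life, so
$$v_n(x,s)\ge e^{-h}\,\mathbb E_{x,s}\,v_n(W^n_{s+h},s+h).\tag{6}$$
Average over $h\in[\eta,2\eta]$. By the local limit theorem, the right side converges pointwise to
$$v^\eta(x,s):=\frac1\eta\int_\eta^{2\eta}e^{-h}\,\mathbb E_{x,s}\,v(B_{s+h},s+h)\,dh.\tag{7}$$
Hence $v\ge v^\eta$ a.e. Dividing $v-v^\eta$ by $3\eta/2$ and letting $\eta\to0$ shows that $v\in\mathcal V$.

At a Lebesgue time, $v^\eta(\cdot,s)\to v(\cdot,s)$ in $L^1_{loc}$. Therefore $(v-v_n)^+(\cdot,s)\to0$ in $L^1_{loc}$. For a test function $\varphi\ge0$, inequality (6) also gives
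$$\langle\varphi,v_n(\cdot,s)\rangle\le\langle\varphi,v_n(\cdot,s-h)\rangle+C_\varphi h+o(1).$$
Averaging over $h\in[0,\eta]$ and letting $\eta\to0$ yields $\limsup_n\langle\varphi,v_n(\cdot,s)\rangle\le\langle\varphi,v(\cdot,s)\rangle$. The two bounds give convergence in $L^1_{loc}$.

For the converse, note that $\mathcal V$ is convex, translation invariant and contains $0$. By mollification and a diagonal argument, we may assume that $v$ has bounded derivatives of all orders and $\sup v<1$. Then
$$V=\frac{v-\partial_tv-\frac12\partial_x^2v}{1-v}$$
is nonnegative, bounded and Lipschitz, and $(1+V-\partial_t-\frac12\partial_x^2)(1-v)=1$. Take $\kappa_n=\varepsilon^2V$ at the rescaled site. Donsker's theorem and the Feynman–Kac formula give $v_n\to v$. ∎

Through Step 4 we assume that $v_n\to v$. Let $\tau_i^n(s)$ be the first time at or after $s$ at which $l_i^n$ is at a killing point.

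**Proposition 4.2.** *The survival process exists. For $s\in S$ with $s>\sigma_i$, the pair $(l^n_i,\tau^n_i(s))$ converges in law to a pair $(l_i,\tau)$ with $\mathbb P(\tau>t\mid l_i)=M_{s,t}(l_i)$.*

*Proof.* First take $W^n$ from $z_i$, with first killing time $\tau^n\ge s$. Let $(B,\tau)$ be a subsequential limit, and put $M_{s,t}=\mathbb P(\tau>t\mid B)$. Increments of the walk after time $t$ are independent of everything before. This passes to the limit when $t$ is not an atom of $\tau$, so the right-continuous version of $M$ is adapted.

For a bounded continuous function $F$ of the path up to time $t\ge s$, the Markov property gives
$$\mathbb E\big[F\,1_{\tau^n\ge t}\,(1-e^{-(\tau^n-t)})\big]=\mathbb E\big[F\,1_{\tau^n\ge t}\,(1-v_n(W^n_t,t))\big].$$
Let $t=s$, or let $t>s$ be a Lebesgue time that is not an atom of $\tau$. By Lemma 4.1 and the local limit theorem we can pass to the limit, and we obtain (1). By Lemma 2.1, the whole sequence converges.

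On $[\sigma_i,T]$, the density of $l_i^n$ with respect to $W^n$ depends only on the endpoint. It is uniformly integrable and converges locally uniformly to $\exp(-b(B_T-x_i)-b^2(T-\sigma_i)/2)$. The result for $l_i^n$ follows. ∎

### 4.2 Step 2: The Killing Times Given the Net

Pass to a subsequence along which $\mathcal U_n^0$, the $l_i^n$ and the $\tau_i^n(s)$ converge jointly in law. Denote the limits by $\mathcal N$, $l_i$ and $\tau_i(s)$. Each $\tau_i$ is a clock. A *piece* is the graph of some $l_i$ over an interval $[s,t]$ with $\sigma_i<s\in S$.

**Proposition 4.3.** *On the event that the pieces of $l_{i_a}$ over $[s_a,t_a]$, $a\le m$, are disjoint,*
$$\mathbb P\big(\tau_{i_a}(s_a)>t_a,\ a\le m\mid\mathcal N\big)=\prod_{a\le m}M_{s_a,t_a}(l_{i_a}).$$

By right-continuity we may assume that $t_a$ is not an atom of $\tau_{i_a}(s_a)$. Write $l,s,t$ for $l_{i_1},s_1,t_1$, and let $\Delta$ be the distance from the first piece to the others. Fix $\eta>0$ and a bounded Lipschitz function $F$ on $\mathcal H$, and put
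$$G=F(\mathcal N)\,\chi\prod_{a\ge2}1_{\tau_{i_a}(s_a)>t_a},\qquad\chi=\min\{1,(\Delta/\eta-1)^+\}.$$
It suffices to prove that
$$\mathbb E\big[G\,1_{\tau_{i_1}(s)>t}\big]=\mathbb E\big[G\,M_{s,t}(l)\big].\tag{8}$$
Indeed, (8) extends to bounded measurable $F$. We can then let $\eta\to0$, absorb $M_{s,t}(l)$ into $F$, and treat the pieces one at a time.

Let $G_n$ be the discrete version of $G$. Fix a bounded Lipschitz function $g$ on $\Pi$, and put
$$\Phi_n(\gamma)=\mathbb E\big[G_n-g(l^n)\mid l^n=\gamma\big].$$
Call $\gamma$ *$C_0$-good* if, up to time $t+1$, it is $\frac13$-Hölder with constant $C_0$ and its graph stays at distance at least $1/C_0$ from each $z_{i_a}\ne z_{i_1}$. The probability that $l^n$ is not $C_0$-good tends to $0$ as $n\to\infty$ and then $C_0\to\infty$.

**Lemma 4.4.** *For each $C_0$,*
$$\lim_{h\to0}\ \limsup_{n\to\infty}\ \sup|\Phi_n(\gamma)-\Phi_n(\gamma')|=0.$$
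*The supremum is over $C_0$-good paths that agree outside an interval $[u,u']\subset[s-h,t+h]$ of length at most $h$.*

*Proof.* Choose small numbers $\rho,\delta,w,h$ in this order, each small in terms of the previous ones. Put $x_0=\gamma(u)$. Let $Q$ be the set of sites with times in $[u,u')$ that lie within $w/4$ of $x_0$. The conditional laws of the arrows given $l^n=\gamma$ and given $l^n=\gamma'$ agree off $Q$. Couple them to coincide off $Q$, with the same killing points.

With probability close to one, uniformly in $\gamma$, $\gamma'$ and $u$, both configurations have the following properties.

1. A path visiting $Q$ stays within $\rho$ of $x_0$ during $[u-\delta,u']$. If it has started by time $u$, it is within $w$ of $x_0$ at time $u$.
2. The only point of $\xi^{u-\delta}(u)$ within $w$ of $x_0$ is $x_0$.
3. All paths from $(x_0,u)$ are at $\gamma(u')$ at time $u'$.

Properties 2 and 3 follow from Lemma 3.1. For property 1, recall that no path crosses a left-most path leftwards or a right-most path rightwards. So it suffices that, until time $u'$, the extremal paths from $(x_0\pm\rho/2,u-\delta)$ move less than $\rho/4$, and those from $(x_0\pm w/2,u)$ move less than $w/8$. As long as they do so, they avoid $\gamma$ and $\gamma'$ and are unconditioned walks. Thus this event has probability close to one.

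Take a path in one configuration. If it avoids $Q$, it is present in the other. If it visits $Q$ and started by time $u-\delta$, it goes from $(x_0,u)$ to $(\gamma(u'),u')$ and can be rerouted along the conditioned path of the other configuration. If it visits $Q$ and started later, its part after time $u'$ is present in the other. So the two nets are within distance $2\rho+\delta+h$.

By goodness, a path $l^n_{i_a}$ that visits $Q$ started before time $u-\delta$. It therefore follows $\gamma$, respectively $\gamma'$, from time $u$ on. So $\Delta$ changes by at most $w$. The sites of the $a$-th piece can change only if that piece follows $\gamma$ at some time in $[u,u']$, and then $\chi=0$ in both configurations. Hence $G_n-g(l^n)$ changes by an arbitrarily small amount. ∎

*Proof of (8).* We use a Lindeberg replacement in which only the first killing contributes to the error.

Let $\gamma=l^n$, and let $M^n(\gamma)$ be the product of $1-\kappa_n$ over the sites of the first piece. The first piece is disjoint from the others when $\chi>0$, so
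$$\mathbb E\big[(G_n-g(l^n))\,1_{\tau^n_{i_1}(s)>t}\big]=\mathbb E\big[\Phi_n(\gamma)M^n(\gamma)\big].$$
Take a grid $r_0<\dots<r_J$ of mesh at most $h$, running from $s$ to the first lattice time after $t$. Factor $M^n=\prod_jm_j$, where $m_j$ involves the times in $[r_j,r_{j+1})$.

Obtain $\tilde\gamma$ by resampling $\gamma$ between the grid times, given its values there. Let $\gamma^j$ be $\gamma$ with its $j$-th segment replaced by that of $\tilde\gamma$. Then
$$M^n(\gamma)-M^n(\tilde\gamma)=\sum_j\ \prod_{i<j}m_i(\gamma)\,\big(m_j(\gamma)-m_j(\tilde\gamma)\big)\prod_{i>j}m_i(\tilde\gamma).$$
Exchanging the $j$-th segments of $\gamma$ and $\tilde\gamma$ preserves their joint law and changes the sign of the $j$-th term. Use this symmetry together with $|m_j(\gamma)-m_j(\tilde\gamma)|\le(1-m_j(\gamma))+(1-m_j(\tilde\gamma))$. We get
$$\big|\mathbb E\big[\Phi_n(\gamma)(M^n(\gamma)-M^n(\tilde\gamma))\big]\big|\le\mathbb E\sum_j|\Phi_n(\gamma)-\Phi_n(\gamma^j)|\,\prod_{i<j}m_i(\gamma)\,(1-m_j(\gamma)).$$
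The weights sum to at most one, so the right side is at most $\mathbb E\max_j|\Phi_n(\gamma)-\Phi_n(\gamma^j)|$. If $\gamma$ and $\tilde\gamma$ are $C_0$-good, every $\gamma^j$ is $3C_0$-good. By Lemma 4.4, the bound tends to $0$ as $n\to\infty$ and then $h\to0$.

We may thus replace $M^n(\gamma)$ by $\varphi_n(\gamma)=\mathbb E[M^n(\tilde\gamma)\mid\gamma]$. This is a $[0,1]$-valued function of $\gamma(r_0),\dots,\gamma(r_J)$.

Now fix the grid, and obtain $\gamma^\circ$ by resampling $\gamma$ inside the windows $[r_j-h',r_j+h']$, given the values at their ends. Since $\gamma^\circ$ has the law of $\gamma$, applying Lemma 4.4 to the $J+1$ windows in turn gives
$$\mathbb E[\Phi_n(\gamma)\varphi_n(\gamma)]=\mathbb E[\Phi_n(\gamma^\circ)\varphi_n(\gamma^\circ)]=\mathbb E[\Phi_n(\gamma)\varphi_n(\gamma^\circ)]+o(1)$$
as $n\to\infty$ and then $h'\to0$.

The function $\psi_n(\gamma)=\mathbb E[\varphi_n(\gamma^\circ)\mid\gamma]$ depends only on the values $\gamma(r_j\pm h')$. By the local limit theorem, the $\psi_n$ are asymptotically equicontinuous. Along a subsequence they converge locally uniformly to a continuous $\psi$ with values in $[0,1]$. Then $\mathbb E[\Phi_n(\gamma)\psi_n(\gamma)]\to\mathbb E[(G-g(l))\psi(l)]$. Letting $h'\to0$ and then $h\to0$, we conclude that
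$$\big|\mathbb E\big[(G-g(l))\,1_{\tau_{i_1}(s)>t}\big]\big|\le\mathbb E\,\big|\mathbb E[G\mid l]-g(l)\big|.$$
By Proposition 4.2, $\mathbb E[g(l)1_{\tau_{i_1}(s)>t}]=\mathbb E[g(l)M_{s,t}(l)]$. Letting $g(l)\to\mathbb E[G\mid l]$ in $L^1$ proves (8). ∎

Pieces of a single path over disjoint time intervals are disjoint, so clocks satisfying (2) exist. Pieces of different paths $l_i$ that end before the respective times $T_i$ are also disjoint. Hence, given $\mathcal N$, the times $\tau_i(s)\wedge T_i$ have the joint law prescribed in Section 2.4. We may therefore build $K$ and $\mathcal N^{b,v}$ from the limiting clocks.

### 4.3 Step 3: Matching Discrete and Continuum Deaths

We add countably many bounded variables to the convergent family and pass to a further subsequence.

- For $t=s$ and for $t=\tau_i^n(s)$, and for rational $\delta>0$, we add the distance from $l_i^n(t)$ to the nearest other point of $\xi^{t-\delta}(t)$, capped at $1$.
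- For $s,T\in S$, rational $\delta,L$, and each partition $\mathcal P$ with endpoints in $S$, we add the indicator that all deaths are $\mathcal P$-regular.

By Skorohod's theorem, we may assume that all variables converge almost surely. We realize the underlying arrows and killing points on the same space.

**Lemma 4.5.** *Almost surely, the following hold for all $\pi_n\in\mathcal U_n^0$ converging to a real-valued $\pi\in\mathcal N$.*

*(a) Let $t=\tau_i(s)<\infty$, respectively $t=s$. If $\sigma_\pi<t$ and $\pi(t)=l_i(t)$, then for large $n$ the paths $\pi_n$ and $l_i^n$ share their site at time $\tau^n_i(s)$, respectively $s$.*

*(b) Every finite $\tau_i(s)$ is a $K$-time of $l_i$.*

*(c) Let $s\in S$ with $s>\sigma_\pi$, and let $e_n$ be the first time at or after $s$ at which $\pi_n$ is at a killing point. Then every finite limit point of $(e_n)$ is a $K$-time of $\pi$.*

*Proof.* (a) The sets $\xi^{t-\delta}(t)$ grow as $\delta$ decreases. Apply Lemma 3.1(b) with $h\le\delta$, and let $w\to0$ and then $h\to0$. This shows that the added distances have positive limits whenever $t$ is finite. Take $\delta<t-\sigma_\pi$. At the time in question, $\pi_n$ lies in the corresponding point set and is within $o(1)$ of $l_i^n$. So they coincide.

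(b) Let $\tau=\tau_i(s)$, and let $j$ be the smallest index with $l_j(\tau)=l_i(\tau)$. Then $\tau<T_j$. We may assume $j\neq i$. Since $l_i$ a.s. avoids $z_j$, we have $\sigma_j<\tau$.

If $\tau>s$, then $l_i$ and $l_j$ a.s. meet strictly before $\tau$. To see this, apply Lemma 3.1(b) at time $\tau^n_i(s)-h$. For fixed $\delta$ and $T$, it shows that
$$\mathbb P\big(0<|l_j-l_i|(\tau-h)<w,\ \ \sigma_j+2\delta<\tau<T\big)\to0\quad\text{as }w\to0,$$
uniformly in small $h$. A first meeting at $\tau$ would make this event occur for all small $h$. Fatou's lemma excludes that.

So $l_j(s')=l_i(s')$ for some $s'\in S$ with $s'>\sigma_j$, and with $s'=s$ or $s<s'<\tau$. By (a), $l_j^n$ and $l_i^n$ agree from time $s'$ on for large $n$. Hence $\tau_j(s')=\tau_i(s')=\tau<T_j$.

(c) Suppose $e_n\to e<\infty$ along a subsequence. Choose $\delta<s-\sigma_\pi$, $T>e$ and $L$ large, so that these killing points are deaths. By Proposition 3.3, a.s. some partition has limiting indicator $1$.

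Along a further subsequence, the death is therefore the first killing point on the left-most path from $(y_n,u)$, where $u\in S$ is fixed and $y_n\in\xi^{s-\delta}(u)\cap[-L,L]$. By compactness and (N3), we may assume that the paths leading to $y_n$ converge and that $y_n\to l_i(u)$ with $\sigma_i<u$. By (a), $y_n=l_i^n(u)$ eventually. Thus $e=\tau_i(u)$ and $\pi(e)=l_i(e)$, and (b) applies. ∎

### 4.4 Step 4: Convergence of All Paths

We show that $\mathcal U_n\cup\Pi_0\to\mathcal N^{b,v}$ almost surely under this coupling. All paths involved are degenerate or are restrictions of paths in the compact set $\mathcal N\cup\bigcup_n\mathcal U_n^0$. They therefore lie in one compact subset of $\Pi$, and it suffices to prove two inclusions.

*Part 1: limit points belong to $\mathcal N^{b,v}$.* Consider killed paths on $[\sigma_n,e_n]$ converging to a non-degenerate path on $[\sigma,e]$. Extend them along arrows, and assume that the extensions $\pi_n$ converge to $\pi\in\mathcal N$.

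If $t>\sigma$ is a $K$-time of $\pi$, Lemma 4.5(a) shows that $\pi_n$ visits killing points at times tending to $t$. Thus $e\le e^K_\pi$. If $e<\infty$, Lemma 4.5(c) with $s\in S\cap(\sigma,e)$ shows that $e$ is a $K$-time. In either case $e=e^K_\pi$.

*Part 2: each non-degenerate element of $\mathcal N^{b,v}$ is a limit of paths of $\mathcal U_n$.* Let $\pi\in\mathcal N$ be real-valued with $e^K_\pi>\sigma_\pi$. Take $\pi_n\to\pi$ and $s\in S\cap(\sigma_\pi,e^K_\pi)$. Start $\pi_n$ at time $s$, and let $e_n$ be the time at which it is killed.

Lemma 4.5(a) gives $\limsup e_n\le e^K_\pi$, and Lemma 4.5(c) gives $\liminf e_n\ge e^K_\pi$. So the restriction of $\pi$ to $[s,e^K_\pi]$ is a limit of paths of $\mathcal U_n$. The set of such limits is closed, and we let $s\downarrow\sigma_\pi$.

Every subsequence thus has a further subsequence converging in law to $\mathcal N^{b,v}$. This proves Theorem 1.1(1). Together with Lemma 4.1, it shows that for every $v\in\mathcal V$ the set $\mathcal N^{b,v}$ is compact, with a law that does not depend on $(z_i)$ or $S$.

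### 4.5 Step 5: Conclusion

**Lemma 4.6.** *The law of $\mathcal N^{b,v}$ determines $v$.*

*Proof.* By Lemma 4.5(a) and (b), a finite $\tau_i(s)$ is a $K$-time of $l_i$, and $l_i$ has no $K$-time in $(s,\tau_i(s))$. In particular, $e:=e^K_{l_1}$ equals $\inf_s\tau_1(s)$.

Say that $\pi\in\mathcal N^{b,v}$ is *extremal* if, for every $r\in S\cap(\sigma_\pi,e_\pi)$, no path of $\mathcal N^{b,v}$ started at $(\pi(r),r)$ lies strictly to the left of $\pi$ at a time when both are alive. By (N3), $l_1$ stopped at $e$ is extremal.

Conversely, let $\pi$ be a non-degenerate extremal path from $z_1$, and let $r$ be as above. By (N3), $\pi(r)=l_i(r)$ for some $i$. This point is not in $K$, so $\tau_i(r)>r$, and the restriction of $l_i$ to $[r,\tau_i(r)]$ belongs to $\mathcal N^{b,v}$. Extremality and (N3) force $\pi=l_i$ on $[r,e_\pi\wedge\tau_i(r)]$. Since $\pi$ has no $K$-time in $(\sigma_\pi,e_\pi)$, we get $\tau_i(r)\ge e_\pi$. Letting $r\downarrow\sigma_1$ and using (N2), we see that $\pi$ is $l_1$ stopped at $e$.

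So the stopped path $l_1$ can be read off from $\mathcal N^{b,v}$. Write $z_1=(x,\sigma)$. The law of $\mathcal N^{b,v}$ then determines
$$\int_\sigma^\infty e^{-(t-\sigma)}\,\mathbb E\Big[e^{b(l_1(t)-x)+b^2(t-\sigma)/2}\,1_{e>t}\Big]dt=\lim_{s\downarrow\sigma,\ s\in S}\mathbb E_{x,\sigma}\big[1-v(B_s,s)\big],$$
where the equality follows from Girsanov's formula, (2) and (1).

Suppose $v$ and $v'$ give the same law. The point $z_1$ is arbitrary, and $S$ may be any countable dense set of common Lebesgue times. Hence $\mathbb E_{x,\sigma}(v-v')(B_s,s)\to0$ as $s\downarrow\sigma$ through all such times. In the notation of (7), $v^\eta-v'^\eta\to0$ pointwise. Therefore $v=v'$ a.e. ∎

**Proof of Theorem 1.1(2) and (3).** The potentials lie in a weak-$*$ compact metrizable set. If $\mathcal U_n\cup\Pi_0$ converges in law, then by part 1 and Lemma 4.6 the sequence $v_n$ has only one limit point. This proves part 2. With Lemma 4.1, it shows that $v\mapsto\mathrm{Law}(\mathcal N^{b,v})$ is a bijection onto the set of limit laws.

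For continuity, let $v^{(m)}\to v$ in $\mathcal V$. Choose increasing $n_m$ and functions $\kappa_{n_m}$ whose potential is within $1/m$ of $v^{(m)}$ and whose BCK, with $\Pi_0$ added, is within $1/m$ in law of $\mathcal N^{b,v^{(m)}}$. Part 1 along $(n_m)$ gives $\mathcal N^{b,v^{(m)}}\to\mathcal N^{b,v}$ in law. A continuous injection on the compact set $\mathcal V$ is a homeomorphism onto its image. ∎

**Proof of Theorem 1.2.** Let $v\equiv k/(1+k)$. Then $M_{s,t}=e^{-k(t-s)}$, so $K$ is a Poisson process of rate $k$ along the branches $l_i|_{(\sigma_i,T_i)}$.

These branches have infinite total duration in every open set, so $K$ is dense. Each point of $K$ ends arbitrarily short non-degenerate paths of $\mathcal N^{b,v}$. Moreover, over any bounded time interval there are infinitely many disjoint pieces far to the right and far to the left. Infinitely many of them are first killed in any given subinterval. Consequently $\Pi_0$ lies in the closure of $\mathcal N^{b,v}\setminus\Pi_0$.

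By Part 2 of Step 4, $v_n\to v$ therefore implies that $\mathcal U_n$ itself converges to $\mathcal N^{b,v}$. Constant probabilities $\kappa_n=k\varepsilon^2$ have $v_n\to v$, so [NRS15, Theorem 1.1] identifies this limit as $\mathcal N^{b,k}$.

Conversely, if $\mathcal U_n\to\mathcal N^{b,k}$, then $\mathcal U_n\cup\Pi_0\to\mathcal N^{b,v}$. Theorem 1.1 gives $v_n\to v$. ∎

**Proof of Theorem 1.3.** Part 1 follows from Theorem 1.1 for $\kappa_n=1_{\mathcal K_n}$, by passing to almost surely convergent subsequences.

For part 2, let $\varphi\ge0$ be continuous with compact support, and put $Y=\int\varphi V_n$. Then $\mathbb EY=\int\varphi v_n$. Write $Y=\sum_yw_yV_n(y)$, a sum over sites with $0\le w_y\le C\varepsilon^3$. Let $t_y$ denote the rescaled time of $y$, and put
$$H_z=\sum_yw_y\,e^{-(t_z-t_y)}\,\mathbb P_y\big(\text{the walk reaches }z\text{ without first visiting }\mathcal K_n\big).$$
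Then $Y=\sum_z1_{z\in\mathcal K_n}H_z$, and $H_z$ is independent of the status of $z$. Changing that status changes $Y$ by at most $H_z$.

Each of the $O(\varepsilon^{-2})$ time layers in the support of $\varphi$ contributes at most $C\varepsilon^3$ to $H_z$, so $H_z\le C\varepsilon$. The Efron–Stein inequality gives
$$\operatorname{Var}Y\le\sum_z\mathbb P(z\in\mathcal K_n)\,\mathbb EH_z^2\le C\varepsilon\,\mathbb EY\le C\varepsilon.$$
Thus $V_n\to v$ in probability. If $\sum_n\varepsilon_n<\infty$, the Borel–Cantelli lemma, applied to a countable determining family of functions $\varphi$, gives almost sure convergence. ∎

## 5 List of Main Symbols

| Symbol | Meaning | Section |
|---|---|---|
| $\mathcal U_n,\ \mathcal U_n^0$ | Rescaled killed and unkilled paths | 1 |
| $\kappa_n,\ v_n$ | Killing probabilities and their potential | 1 |
| $\mathcal V$ | Set of limiting potentials | 1 |
| $\Pi_0$ | Degenerate paths | 1 |
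| $\mathcal N,\ l_i$ | Brownian net and its left-most path from $z_i$ | 2.2 |
| $M_{s,t}$ | Survival process | 2.3 |
| $\tau_i(s),\ K$ | Clocks and killing set | 2.4 |
| $\mathcal N^{b,v}$ | Brownian net with killing potential $v$ | 2.4 |
| $\xi^u(t),\ \xi^{x,u}(t)$ | Discrete point sets without killing | 3 |
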